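\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\opt}{\mathit{opt}}

\begin{document}
\title{A Short Analysis of Busy Time Minimization\\ with Preemption and Migration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider busy time scheduling of jobs that have one resource requirement
and may be preempted and migrated at integer times. C\u{a}linescu and Liu gave
a $5671/2340$-approximation algorithm and a $2.5$-competitive online algorithm
for this problem, each with running time $O(n^2\log n)$.

We give a short, self-contained proof of these results. Their Huge-Tiny
relaxation is handled, offline and online, by one lazy rule and one matching
argument. Their table-based analysis of First Fit Decreasing is replaced by a
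count of the light bins. As a by-product, the approximation ratio drops to
$2.4231\ldots$, which matches their lower bound example.
\end{abstract}

\section{Introduction}
\label{s_intro}

The input to our problem consists of $n$ jobs, each with an arrival time, a
deadline, a processing time, and a \emph{height}. Machines of capacity $1$ are
available in any number, and a machine can run any set of jobs whose heights
add up to at most $1$. At integer times, jobs can be interrupted or moved to
other machines at no cost. The goal is to complete every job within its window
while minimizing the \emph{busy time}, the sum over the machines of the time
they are in use. An online algorithm learns of a job only when it arrives.

C\u{a}linescu and Liu \cite{CL26} obtained an approximation ratio of
$5671/2340=2.4235\ldots$ and a competitive ratio of $5/2$. We prove their
result in a slightly stronger form. Let $c_1=3$ and $c_{i+1}=c_i(c_i+1)$, and
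put
\[
\kappa=\sum_{i\ge1}\frac1{c_i}
\le\frac13+\frac1{12}+\sum_{i\ge1}\frac{1}{156^{i}}
=\frac13+\frac1{12}+\frac1{155}<0.4232 .
\]

\begin{theorem}
\label{t_main}
Busy time minimization with preemption, migration, and one resource
requirement has an approximation algorithm with ratio $2+\kappa<5671/2340$,
and a deterministic online algorithm with competitive ratio $5/2$. Both ratios
are absolute, and both algorithms run in time $O(n^2\log n)$.
\end{theorem}

We keep the two-stage plan of \cite{CL26}. The first stage assigns jobs to
timeslots by solving their \emph{Huge-Tiny} relaxation, in which jobs of
height at most $1/2$ take up no room. The second stage packs each timeslot by
First Fit Decreasing (FFD).\footnote{FFD takes the items from largest to
smallest and puts each into the earliest opened bin with room for it. If there
is no such bin, it opens one.} Both stages get simpler proofs.

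In \cite{CL26}, the first stage is analyzed through a dozen claims about
batches, blocks, chains of jobs, and an auxiliary algorithm that builds a
lower bound. We use a different algorithm. It sets aside a part of the huge
work that fits on a single machine, and opens a timeslot only when this work
or a tiny job can wait no longer. A matching exchange turns an optimum
solution into a small set of timeslots that can hold both this work and the
tiny jobs, and the lazy rule opens no more timeslots than any such set
contains. This gives an exact offline algorithm and a $3/2$-competitive online
algorithm for the relaxation, as in \cite{CL26}. The algorithm only keeps two
counters per job, so its running time is also easy to bound.

For the second stage, the proof of $5671/2340$ in \cite{CL26} relies on a table
of fourteen computed fractions and an enumeration of bin configurations. With
a more classical weight function, we need neither.

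\subsection{Related Work}

To our knowledge, \cite{CL26} contains the only earlier proof of these bounds.
Besides the two-stage plan, we take from it the sequence $c_i$, the statement
of Lemma~\ref{l_ffd}(a), and the outline of the weight argument: at most one
bin per size class is short of weight, and the last bin, together with a bin
holding a huge item, makes up the shortage.

For equal heights, Chang, Khuller, and Mukherjee \cite{CKM17} gave a
$2$-approximation based on a lazy greedy algorithm for unbounded capacity, and
we treat tiny jobs as that algorithm does. Our treatment of huge jobs is close
to the Lazy Activation algorithm of Chang, Gabow, and Khuller \cite{CGK14} for
unit jobs. They too preprocess the jobs by decreasing arrival time, drop those
that do not fit, and fill lazily opened timeslots by earliest deadline. The
earliest deadline rule for such matchings goes back to Glover \cite{Glo67}.
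The exchange in Lemma~\ref{l_open} is a standard proof of the
Mendelsohn--Dulmage theorem \cite{MD58}.

The weight $x+\frac1{i(i+1)}$ for an item of size
$x\in(\frac1{i+1},\frac1i]$ was used by Epstein and Levin \cite{EL08}, in
their work on Bin Packing with conflicts, to bound FFD by the total weight
plus one. Series such as $\kappa$, and the way we bound the weight of one bin,
are familiar from the analysis of Next Fit Decreasing \cite{BC81}. We prove
what we need of all these results from scratch.

\subsection{Paper Organization}

Section~\ref{s_prel} fixes notation and records two lower bounds.
Section~\ref{s_ffd} analyzes FFD, and Section~\ref{s_ht} treats the Huge-Tiny
relaxation. Section~\ref{s_final} combines them into the two ratios. The
running time is verified in Appendix~\ref{s_time}.

\section{Preliminaries and Lower Bounds}
\label{s_prel}

We identify the timeslot $[t,t+1]$ with the integer $t\ge0$, and write $[x,d)$
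for the set of timeslots $x,\dots,d-1$. Job $j$ has integer arrival time
$a(j)\ge0$ and deadline $d(j)$, window $W_j=[a(j),d(j))$, integer processing
time $1\le p(j)\le|W_j|$, and height $\sigma(j)\in(0,1]$.\footnote{Height $0$
can be allowed. Such items get weight $0$ in Section~\ref{s_ffd}, and they
never make FFD open a bin other than the first.} A job, or a Bin Packing item,
is \emph{huge} if its height exceeds $1/2$. All other jobs are called
\emph{tiny}. Let $h$ be the total processing time of the huge jobs, and let
$\opt$ be the minimum busy time.

An \emph{assignment} gives every job $j$ a set of $p(j)$ distinct timeslots of
$W_j$. A schedule is an assignment together with a packing of the jobs of each
timeslot into bins of capacity $1$, and its busy time is the total number of
bins. A timeslot is \emph{tiny-only} if it gets some job but no huge job. The
Huge-Tiny problem asks for an assignment minimizing $h+s$, where $s$ is the
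number of tiny-only timeslots. Let $s^*$ be the minimum value of $s$.

No two huge jobs share a bin, and every tiny-only timeslot needs a bin. Hence
\begin{equation}
\label{e_lb1}
h+s^*\le\opt .
\end{equation}
Next, suppose that a function $f$ of the heights sums to at most $c$ over any
items that fit in one bin. Adding over the bins of an optimum schedule gives
\begin{equation}
\label{e_lb2}
\sum_j p(j)f(\sigma(j))\le c\cdot\opt .
\end{equation}
In particular, the volume $v=\sum_jp(j)\sigma(j)$ is at most $\opt$.

\section{Two Bounds for FFD}
\label{s_ffd}

For $i\ge2$, an item has \emph{class} $i$ if its size lies in
$(\frac1{i+1},\frac1i]$. The \emph{bonus} and the \emph{weight} of an item of
size $x$ are
\[
\beta(x)=\begin{cases}
\frac1{i(i+1)}&\text{if the item has class }i,\\[1mm]
\frac x3&\text{if the item is huge,}
\end{cases}
\qquad\qquad w(x)=x+\beta(x).
\]
An item of class $i$ thus satisfies
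\begin{equation}
\label{e_class}
\frac{x}{i+1}\le\beta(x)\le\frac xi
\qquad\text{and}\qquad w(x)\ge\frac1i .
\end{equation}

\begin{lemma}
\label{l_bin}
Items of total size at most $1$ have total weight at most $1+\kappa$.
\end{lemma}

\begin{proof}
We show that the total bonus is at most $\kappa$. An item of class $2$ has
bonus $\frac16\le\frac x3+\frac1{18}$, and any other item has bonus at most
$\frac x3$. So with at most one item of class $2$, the total bonus is at most
$\frac13+\frac1{18}<\kappa$.

Otherwise, two items of class $2$ contribute $1/c_1$, and the other items have
total size less than $1/c_1$. It remains to check, for every $i$, that items
of total size less than $1/c_i$ have total bonus at most $\sum_{l>i}1/c_l$. We
use induction on the number of items. All of them have class at least $c_i$.
If none has class $c_i$, then by (\ref{e_class}) their total bonus is at most
$\frac1{c_i}\cdot\frac1{c_i+1}=\frac1{c_{i+1}}$. If one has class $c_i$, then
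its bonus is $\frac1{c_{i+1}}$, and induction applies to the rest, whose total
size is less than $\frac1{c_i}-\frac1{c_i+1}=\frac1{c_{i+1}}$.
\end{proof}

\begin{lemma}
\label{l_ffd}
Suppose that FFD uses $a'$ bins on a nonempty list with $h'$ huge items, total
size $v'$, and total weight $w'$.
\begin{enumerate}
\item[(a)] If $h'=0$ then $a'\le1+\frac32v'$, and if $h'>0$ then
$a'\le\frac12h'+\frac32v'$.
\item[(b)] If $h'=0$ then $a'\le1+w'$, and if $h'>0$ then $a'\le h'+w'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The huge items open the first $h'$ bins. If $a'=\max\{1,h'\}$, the bounds are
immediate, since $v'\ge h'/2$. Otherwise the last bin is opened by an item of
some class $k\ge2$. Delete all later items. This keeps $a'$ and $h'$, and does
not increase $v'$ or $w'$. Call a bin \emph{ordinary} if it has no huge item
and is not the last bin, so there are $g=a'-h'-1$ ordinary bins. The last item
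fits in no earlier bin. Therefore each ordinary bin has load above $1-1/k$,
and the first and last bins together have load above $1$.

(a) Each ordinary bin has load above $2/3$. This is clear for $k\ge3$. For
$k=2$, its items have class $2$ and its load exceeds $1/2$, so it has two of
them. If $h'=0$, we get $\frac32v'\ge g=a'-1$. If $h'>0$, we get
$v'\ge\frac23g+1+\frac12(h'-1)$, so
$\frac32v'\ge g+\frac34(h'+1)\ge g+1+\frac12h'=a'-\frac12h'$.

(b) Every item is huge or has class at most $k$, so it has
$\beta(x)\ge x/(k+1)$. Take an ordinary bin whose first item has size $x$ and
class $i\le k$. Its weight is at least
\begin{equation}
\label{e_light}
\Big(1-\frac1k\Big)\Big(1+\frac1{k+1}\Big)+\beta(x)-\frac{x}{k+1}
\ \ge\ 1-\frac2{k(k+1)}+\frac1i\Big(\frac1{i+1}-\frac1{k+1}\Big).
\end{equation}
Suppose that this bin is \emph{light}, meaning that its weight is below $1$.
Then $i\ge k/2$. Indeed, $2i<k$ gives $\frac1i\ge\frac2k$ and
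$\frac1{i+1}\ge\frac2{k+1}$, which makes the right side of (\ref{e_light}) at
least $1$. Also, no later bin is opened by an item of class $i$. When such an
item is packed, our bin holds only items of class $i$, and fewer than $i$ of
them by (\ref{e_class}), so the item would fit. In particular, $i\ne k$.

So different light bins have different values of $i$, all with $k/2\le i<k$.
There are therefore at most $k/2$ light bins, and by (\ref{e_light}) each is
short of weight $1$ by at most $\frac2{k(k+1)}$. Hence the ordinary bins weigh
at least $g-\frac1{k+1}$ in total. If $h'=0$, the last bin adds at least
$\frac1{k+1}$, and $w'\ge g=a'-1$. If $h'>0$, the first and last bins add at
least $1+\frac1{k+1}$, and $w'\ge g+1=a'-h'$.
\end{proof}

\section{Exact and Online Algorithms for the Huge-Tiny Problem}
\label{s_ht}

The algorithm starts at time $t=0$ and visits the timeslots in order.
(Appendix~\ref{s_time} shows how to skip most of them.) When a job $j$ is
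\emph{registered}, its processing time is divided between two counters, the
\emph{quota} $q(j)$ and the \emph{remainder} $r(j)=p(j)-q(j)$. The quotas are
the huge work that we commit to a single machine. At any moment, let $D(d)$ be
the sum of the current quotas of the registered jobs with deadline at most
$d$. A tiny job gets quota $0$, and a huge job gets
\begin{equation}
\label{e_quota}
q(j)=\min\Big\{p(j),\ \min_{d\ge d(j)}\big(d-a(j)-D(d)\big)\Big\},
\end{equation}
where $d$ ranges over integers and $D$ is evaluated just before $j$ is
registered. The two versions of the algorithm differ only in when this is
done.
\begin{itemize}
\item \textbf{Offline:} all jobs are registered at the start, in nonincreasing
order of arrival time.
\item \textbf{Online:} job $j$ is registered at time $a(j)$, before timeslot
$a(j)$ is handled. Jobs that arrive together are registered one by one.
\end{itemize}

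At time $t$, an integer $d>t$ is \emph{tight} if $D(d)=d-t$, and a tiny job
$j$ that has arrived is \emph{urgent} if $r(j)=d(j)-t>0$. Timeslot $t$ is
\emph{opened} exactly when some $d$ is tight or some job is urgent. In an open
timeslot, the following jobs run.
\begin{enumerate}
\item Among the jobs that have arrived and have positive quota, if there are
any, the one with the earliest deadline runs, with ties broken by index. It is
the \emph{leader} of the timeslot, and its quota decreases by $1$.
\item Every other job that has arrived and has positive remainder runs, and
its remainder decreases by $1$.
\end{enumerate}

The first two claims check that this is feasible.

\begin{claim}
\label{c_tight}
Quotas are nonnegative, and at every time $t$ we have $D(d)\le d-t$ for all
$d\ge t$. If $d$ is tight at time $t$, then every timeslot of $[t,d)$ is open
and has a leader with deadline at most $d$.
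\end{claim}

\begin{proof}
We show that at time $t$ the registered jobs satisfy
\begin{equation}
\label{e_inv}
\sum_{i:\ \max\{t,a(i)\}\ge x,\ d(i)\le d}q(i)\ \le\ d-x
\qquad\text{for all integers } t\le x\le d .
\end{equation}
For $x=t$ this reads $D(d)\le d-t$.

Registering $j$ affects only the inequalities with $x\le a(j)$ and
$d\ge d(j)$. Their left side is $D(d)$, because in both versions every job $i$
registered so far has $\max\{t,a(i)\}\ge a(j)$. The case $x=a(j)$ shows that
(\ref{e_quota}) is nonnegative, and (\ref{e_quota}) keeps
$D(d)\le d-a(j)\le d-x$.

In passing from $t$ to $t+1$, only the case $x=t+1$ needs an argument: we need
$D(d)\le d-t-1$ for $d>t$. This holds already unless $d$ is tight. If $d$ is
tight, timeslot $t$ is opened. By (\ref{e_inv}) at time $t$ with $x=t+1$, the
jobs that have not arrived contribute at most $d-t-1$ to $D(d)=d-t$. So there
is a leader with deadline at most $d$, and $D(d)$ drops by exactly $1$. This
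restores (\ref{e_inv}), and $d$ is again tight at time $t+1$ unless $d=t+1$.
\end{proof}

A huge job $j$ \emph{overflows} if (\ref{e_quota}) gives $q(j)<p(j)$. In that
case, fix a value $d=e(j)$ attaining the minimum, and let
$F_j=[a(j),e(j))\supseteq W_j$.

\begin{claim}
\label{c_feasible}
If $j$ overflows, every timeslot of $F_j$ has a leader. Every job $j$ runs in
exactly $p(j)$ timeslots, all in $W_j$.
\end{claim}

\begin{proof}
Just after an overflowing job $j$ is registered, $D(e(j))=e(j)-a(j)$. In both
versions, none of the quotas in this sum decreases between that moment and the
start of timeslot $a(j)$. By Claim~\ref{c_tight}, $e(j)$ is then tight at time
$a(j)$, and the first statement follows.

A job runs at most once per timeslot, and never before it arrives. So it
suffices to show that both counters of $j$ are zero at time $d(j)$. For the
quota, this is Claim~\ref{c_tight} with $t=d=d(j)$. A tiny job keeps
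$r(j)\le d(j)-t$ up to its deadline, since it runs whenever it is urgent. A
huge job has a positive remainder only if it overflows. Then all of $W_j$ is
open, so the job runs in every timeslot of $W_j$ until its remainder is zero,
and this takes at most $p(j)\le|W_j|$ timeslots.
\end{proof}

For the analysis, split each huge job $j$ into $p(j)$ \emph{units}, and join
each unit to all the timeslots of its window $W_j$. Let $\nu\le h$ be the size
of a maximum matching in this bipartite graph. Let $Q$ be the set of open
timeslots, and let $m$ be the number of those that have a leader. Match each
of these $m$ timeslots to a different unit of its leader, and call the matched
units \emph{leading}. The algorithm has at most $|Q|-m$ tiny-only timeslots.
We compare both $m$ and $|Q|$ with $\nu$.

\begin{lemma}
\label{l_match}
The online version has $m\ge\nu/2$, and the offline version has $m\ge\nu$.
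\end{lemma}

\begin{proof}
Let $F$ be the union of the sets $F_j$, and let $u$ be the number of units
whose window is not contained in $F$. Every edge meets $F$ or one of these
units, so $\nu\le|F|+u$. Claim~\ref{c_feasible} gives $|F|\le m$. The $u$
units belong to jobs that do not overflow, so they are all leading. Hence
$u\le m$ and $\nu\le2m$.

Offline, the jobs counted in $D(e(j))$ just after an overflowing job $j$ is
registered have their windows inside $F_j$, and their quotas add up to
$|F_j|$. So they lead all the timeslots of $F_j$. Thus at least $|F|$ leading
units have their windows inside $F$, which gives $u\le m-|F|$ and $\nu\le m$.
\end{proof}

\begin{lemma}
\label{l_open}
In both versions, $|Q|\le s^*+\nu$.
\end{lemma}

\begin{proof}
Fix an assignment with $s^*$ tiny-only timeslots. Match every timeslot in
which it runs huge jobs to one unit that runs there, and call this matching
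$M^*$. Among the matchings that cover all the leading units, let $M$ have the
most edges in common with $M^*$. Then $M$ covers every timeslot $t$ that $M^*$
covers. Otherwise we could take the partner of $t$ in $M^*$, drop its edge in
$M$ if it has one, and match it to $t$, gaining a common edge.

Let $P$ consist of the timeslots covered by $M$ and the $s^*$ tiny-only
timeslots. Then $|P|\le s^*+\nu$, and $P$ contains every timeslot that the
fixed assignment uses. We prove $|Q|\le|P|$. For this, we find for every
$t\in Q$ integers $x\le t<d$ with
\begin{equation}
\label{e_witness}
[t,d)\subseteq Q\qquad\text{and}\qquad|Q\cap[x,d)|\le|P\cap[x,d)| .
\end{equation}

Suppose first that a job $j$ is urgent at time $t$, and take $[x,d)=W_j$. The
job stays urgent until its deadline, so $[t,d)\subseteq Q$ and $j$ runs in
every open timeslot of $W_j$. Hence $|Q\cap W_j|=p(j)\le|P\cap W_j|$.

Otherwise some $d$ is tight at time $t$. Let $x\ge0$ be smallest such that
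every open timeslot of $[x,d)$ has a leader with deadline at most $d$. By
Claim~\ref{c_tight}, $x\le t$ and $[t,d)\subseteq Q$. None of these leaders
arrives before $x$. Indeed, such a job would have positive quota at time
$x-1$, so timeslot $x-1$ would be closed or have a leader with deadline at
most $d$, contrary to the choice of $x$. Thus at least $|Q\cap[x,d)|$ leading
units have their windows inside $[x,d)$, and $M$ matches them to distinct
timeslots of $P\cap[x,d)$. This proves (\ref{e_witness}).

Since $Q$ contains all of $[t+1,d)$, removing these timeslots from both sides
of (\ref{e_witness}) gives $|Q\cap[x,t+1)|\le|P\cap[x,t+1)|$. Apply this to
the last open timeslot, then to the last open timeslot before the resulting
$x$, and so on. The intervals obtained are disjoint and cover $Q$. Summing
over them gives $|Q|\le|P|$.
\end{proof}

\begin{theorem}
\label{t_ht}
The offline version has exactly $s^*$ tiny-only timeslots, and the online
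version has at most $s^*+h/2$. So for the Huge-Tiny problem the first is
optimal and the second is $3/2$-competitive.
\end{theorem}

\begin{proof}
By Lemma~\ref{l_open}, the number of tiny-only timeslots is at most
$|Q|-m\le s^*+(\nu-m)$. By Lemma~\ref{l_match}, $\nu-m$ is at most $0$ offline
and at most $\nu/2\le h/2$ online.
\end{proof}

\section{The Offline and Online Guarantees}
\label{s_final}

\begin{proof}[Proof of Theorem~\ref{t_main}]
Compute an assignment as in Section~\ref{s_ht}, and pack every open timeslot
by FFD with the true heights. Let $A$ be the resulting busy time, and let $s$
be the number of tiny-only timeslots.

Offline, $s=s^*$ by Theorem~\ref{t_ht}. Sum Lemma~\ref{l_ffd}(b) over the open
timeslots, and then use (\ref{e_lb1}), (\ref{e_lb2}), and Lemma~\ref{l_bin}:
\[
A\le h+s^*+\sum_jp(j)\,w(\sigma(j))\le\opt+(1+\kappa)\,\opt=(2+\kappa)\,\opt .
\]
Online, $s\le s^*+h/2$ by Theorem~\ref{t_ht}. Summing Lemma~\ref{l_ffd}(a)
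instead gives
\[
A\le s+\frac h2+\frac32v\le(h+s^*)+\frac32v\le\frac52\,\opt .
\]
The running time is bounded in Appendix~\ref{s_time}.
\end{proof}

The offline calculation applies to every assignment with $s^*$ tiny-only
timeslots, so it also covers the one computed in \cite{CL26}. The instances in
Section~6 of \cite{CL26} force the offline algorithm of that paper to a ratio
arbitrarily close to $2+\kappa$. Its approximation ratio is therefore exactly
$2+\kappa$.

\begin{thebibliography}{9}

\bibitem{BC81}
B.~S. Baker and E.~G. Coffman, Jr.
A tight asymptotic bound for next-fit-decreasing bin-packing.
\emph{SIAM Journal on Algebraic and Discrete Methods}, 2(2):147--152, 1981.

\bibitem{CL26}
G.~C\u{a}linescu and M.~Liu.
Busy time minimization with preemption, migration, and one resource
requirement. arXiv:2609.23197, 2026.

\bibitem{CGK14}
J.~Chang, H.~N. Gabow, and S.~Khuller.
A model for minimizing active processor time.
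\emph{Algorithmica}, 70(3):368--405, 2014. arXiv:1208.0312.

\bibitem{CKM17}
J.~Chang, S.~Khuller, and K.~Mukherjee.
LP rounding and combinatorial algorithms for minimizing active and busy time.
\emph{Journal of Scheduling}, 20(6):657--680, 2017.

\bibitem{EL08}
L.~Epstein and A.~Levin.
On bin packing with conflicts.
\emph{SIAM Journal on Optimization}, 19(3):1270--1298, 2008.

\bibitem{Glo67}
F.~Glover.
Maximum matching in a convex bipartite graph.
\emph{Naval Research Logistics Quarterly}, 14(3):313--316, 1967.

\bibitem{Joh74}
D.~S. Johnson.
Fast algorithms for bin packing.
\emph{Journal of Computer and System Sciences}, 8(3):272--314, 1974.

\bibitem{MD58}
N.~S. Mendelsohn and A.~L. Dulmage.
Some generalizations of the problem of distinct representatives.
\emph{Canadian Journal of Mathematics}, 10:230--241, 1958.

\end{thebibliography}

\appendix

\section{Polynomial-Time Implementation}
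\label{s_time}

As in \cite{CL26}, the output is a list of time segments, each with one
packing that is repeated in all its timeslots. Arithmetic operations have unit
cost. We keep the registered jobs sorted by deadline, so that one pass
computes $D$ at all deadlines. Since $D$ changes only at deadlines, the inner
minimum in (\ref{e_quota}) is attained at the deadline of $j$ or of a
registered job. A registration therefore takes $O(n)$ time. Also, a tight $d$
must be the deadline of a registered job, since otherwise $D(d-1)=d-t$ would
contradict Claim~\ref{c_tight}.

An \emph{event} occurs when a job arrives, a quota or a remainder reaches
zero, a job becomes urgent, or a deadline becomes tight. Urgency and tightness
last until the deadline in question, and at that time a counter reaches zero.
So there are at most $5n$ events, and between two consecutive events the
algorithm makes the same decision in every timeslot.

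During such a segment, each of the quantities
\[
q(j),\qquad r(j),\qquad d(j)-t-r(j),\qquad d(j)-t-D(d(j))
\]
either stays constant or drops by $1$ per timeslot. Every event other than an
arrival happens when one of them reaches zero. So in $O(n)$ time we can find
the next event and update all the counters. Online, an arrival simply cuts the
current segment short. Finally, FFD is run once per segment, in time
$O(n\log n)$ \cite{Joh74}. The total time is $O(n^2\log n)$.

\end{document}
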